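\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\T{\mathbb T}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\cR{\mathcal R}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\dH{\dim_{\rm H}}
\def\dB{\overline{\dim}_{\rm B}}

\begin{document}

\title[Furstenberg's intersection problem in positive characteristic]
{A Furstenberg intersection theorem for $\times P$ and $\times Q$-invariant sets in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P,Q$ be multiplicatively independent polynomials over a finite field, and let $A,B$ be closed sets of Laurent series which are invariant under multiplication by $P$ and by $Q$ modulo polynomials. The analogue of Furstenberg's intersection conjecture,
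$$\dB (uA+v)\cap B\le \max\{0,\dH A+\dH B-1\},$$
fails in general, because of the Frobenius map. We prove that it holds for all $u\ne0$ and $v$ provided $A$ and $B$ do not concentrate on cosets of additive subgroups. This follows from an inequality which is valid for all invariant sets. We also treat several bases at once, and obtain the expected upper bound for the number of $f\in\F_p[t]$ such that $f(t+c_1),\dots,f(t+c_k)$ all have restricted coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and history}

The subject of this paper is the function field form of Furstenberg's problem on intersections of Cantor sets. Let $A$ and $B$ be closed subsets of the circle, invariant under multiplication by two multiplicatively independent integers. Furstenberg \cite{F70} conjectured that
\begin{equation}\label{eq:F}
\dH (uA+v)\cap B\le \max\{0,\dH A+\dH B-1\}
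\end{equation}
for all $u$ and $v$. Shmerkin \cite{Shm} and Wu \cite{Wu} proved this independently, and Austin \cite{Aus} found a third proof. Extensions to more than two bases and to non-homogeneous self-similar sets are due to Corso and Shmerkin \cite{CS} and to Shmerkin and Usuki \cite{SU}.

Now let $\F$ be a finite field of characteristic $p$, and let $K=\F((1/t))$, with absolute value $|x|=|\F|^{\deg x}$. The role of the circle is played by
$$\T=\{x\in K:|x|<1\}\cong K/\F[t].$$
A non-constant $P\in\F[t]$ acts on $\T$ by $T_Px=Px \bmod \F[t]$. We write $P\nsim Q$ if $P^m\ne Q^n$ for all $m,n\ge1$. By a \emph{$T_P$-invariant set} we mean a non-empty closed $A\subset\T$ with $T_PA\subset A$.

The verbatim analogue of \eqref{eq:F} is false for every pair $P,Q$. Indeed, $\Pi=\{x^p:x\in\T\}$ is a subgroup of dimension $1/p$ which is invariant under $T_P^p$ and $T_Q^p$. Hence
\begin{equation}\label{eq:frob}
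A=\bigcup_{j=0}^{p-1}T_P^j\Pi\qquad\text{and}\qquad B=\bigcup_{j=0}^{p-1}T_Q^j\Pi
\end{equation}
are invariant sets with $\dH A=\dH B=\dH A\cap B=1/p$. Such subgroups are a familiar obstacle to rigidity in positive characteristic; see Kitchens and Schmidt \cite{KS} and Einsiedler \cite{Ein}. The problem is to decide whether subgroups are the only obstacle to \eqref{eq:F}.

The proofs over the reals do not answer this question. Those of Wu and Austin use the fact that magnifying one slice of $A\times B$ produces slices whose slopes fill an interval. In $K$ the corresponding slopes are the powers of a single element of absolute value one, and their closure has dimension zero. Shmerkin's proof uses an inverse theorem for convolutions which fails in $K$, as the Haar measure of $\Pi$ shows. Drmota and Gutenbrunner \cite{DG} proved that the digits of a \emph{typical} polynomial in different bases behave independently, but their results do not concern exponentially small sets. We know of no earlier result of the type \eqref{eq:F} in $K$, even for sets with missing digits.

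We show that subgroups are the only obstacle. Each $x\in\T$ has a unique expansion $x=\sum_{j\ge1}x_jP^{-j}$ with digits in the additive group $\cR_P=\{f\in\F[t]:\deg f<\deg P\}$. For a $T_P$-invariant set $A$, let $A_n\subset\cR_P^n$ be the set of words formed by the first $n$ digits of its points.

\begin{definition}\label{def:Delta}
For $\kappa\in[0,1]$ put
$$\Delta_\kappa(A)=\lim_{n\to\infty}\frac1{n\log|P|}\log\max_{W,x}\frac{|A_n\cap(x+W)|}{|W|^\kappa},$$
where $W$ runs over the subgroups of $\cR_P^n$ and $x\in\cR_P^n$. We call $A$ \emph{well spread} if $\Delta_a(A)=0$ for $a=\dH A$.
\end{definition}

For example, if $\F=\F_p$ and $\emptyset\ne D\subset\F_p$, then the set of points whose digits have all their coefficients in $D$ is well spread (see Section \ref{ss:weights}).

\begin{theorem}\label{thm:main}
Assume that $P\nsim Q$. Let $A$ and $B$ be well spread sets, invariant under $T_P$ and $T_Q$ respectively. Then for all $u\in K\setminus\{0\}$ and $v\in K$,
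$$\dB (uA+v)\cap B\le \max\{0,\dH A+\dH B-1\}.$$
\end{theorem}

Here $\dB$ is the upper box dimension, which dominates $\dH$.

\subsection{Statements of general results}

Theorem \ref{thm:main} is a special case of an inequality which makes no assumption on the invariant sets.

\begin{theorem}\label{thm:general}
Let $A$ be $T_P$-invariant, let $B$ be $T_Q$-invariant, and let $u\in K\setminus\{0\}$. Assume that $P\nsim Q$ or that $u\notin\F(t)$. Then for all $v\in K$ and $\kappa\in[0,1]$,
$$\dB(uA+v)\cap B\le \Delta_\kappa(A)+\Delta_{1-\kappa}(B).$$
\end{theorem}

For linear bases we can intersect more than two sets.

\begin{theorem}\label{thm:many}
Let $c_1,\dots,c_k\in\F_p$ be distinct, where $k\ge2$. Let $A^{i}$ be $T_{t-c_i}$-invariant and let $v_i\in K$. If $\kappa_1,\dots,\kappa_k\in[0,1]$ have sum $k-1$, then
$$\dB\bigcap_{i=1}^k(A^{i}+v_i)\le\sum_{i=1}^k\Delta_{\kappa_i}(A^{i}).$$
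If all the sets are well spread, the left side is at most $\max\{0,\sum_i\dH A^{i}-(k-1)\}$.
\end{theorem}

The proof also gives the following elementary statement.

\begin{theorem}\label{thm:poly}
Let $c_1,\dots,c_k\in\F_p$ be distinct, where $k\ge2$, and let $D_1,\dots,D_k\subset\F_p$ be non-empty. The number of $f\in\F_p[t]$ of degree less than $n$ such that, for each $i$, the $n$ coefficients of $f(t+c_i)$ lie in $D_i$ is at most
$$p^{o(n)}\max\Big\{1,\ p\prod_{i=1}^k\frac{|D_i|}{p}\Big\}^n.$$
\end{theorem}

\begin{remark}
(1) The second term in the maximum gives the count predicted by independence of the $k$ conditions. A weighted form of Theorem \ref{thm:poly} determines the exact growth rate of the joint weight enumerator of the translates of $f$; see Corollary \ref{cor:enum}.

(2) The case $P=Q$, $u\notin\F(t)$ of Theorem \ref{thm:general} corresponds to Shmerkin's theorem \cite{Shm} on slices with irrational slope.

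(3) The bound of Theorem \ref{thm:general} is attained in the example \eqref{eq:frob}. We do not claim that it is attained for every pair of sets. We also do not treat three or more arbitrary bases.
\end{remark}

\subsection{Strategy of the proof}

We describe the case of two bases of equal degree. At resolution $|P|^{-n}$, a line is a coset of a subgroup $N_n$ of $\cR_P^n\times\cR_Q^n$, and we must bound the number of points of $A_n\times B_n$ in such a coset. Call a coset \emph{rich} if this number is essentially as large as possible. We consider all subgroups $F\le N_n$. Among those which have a rich coset we take the smallest, and among these we take one with the most rich cosets. A single submultiplicative functional encodes the three optimizations.

Cut the words of such an extremal $F\le N_{2n}$ in the middle. This gives a subgroup $F^-$ for the first half, a subgroup $F^+$ for the second half, and a homomorphism $\ell$ which records how a choice in the first half translates the coset of $F^+$ in the second. By extremality, the family of rich cosets of $F^+$ is nearly invariant under these translations. The polynomial Freiman--Ruzsa theorem then shows that the family is dense in a coset of some subgroup $V$. If $\ell$ is almost injective, the minimality of $F^-$ forces $V$ to be essentially as large as $F^+$. We have thus found a coset of size $|V||F^+|$ which holds about $|V|$ times as many points as a rich line. Comparing this with Definition \ref{def:Delta} gives the theorem. The arithmetic hypothesis is used only to find scales at which $\ell$ is almost injective.

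Several ingredients have precedents. The rotation of slopes under magnification is due to Furstenberg \cite{F70}, and the reduction from invariant sets to digit sets is the one used in \cite{Shm,Wu}. Submultiplicative moment sums over a rotation come from Nazarov, Peres and Shmerkin \cite{NPS}. Playing an inverse theorem against arithmetic separation is the method of Hochman \cite{Hoc}. From Shmerkin \cite{Shm} we take the use of high moments, of the asymmetric Balog--Szemer\'edi--Gowers theorem, and of a point of differentiability of the growth rate. Abbe, Sandon, Shashkov and Viazovska \cite{ASSV} applied the polynomial Freiman--Ruzsa theorem to the related recursive structure of Reed--Muller codes. The new element is the optimization over $F$, which lets us use the subgroups given by the inverse theorem without classifying them.

\subsection{Organization of the paper}

Section \ref{s:prelim} contains preliminaries. In Section \ref{s:cocycle} we state the main estimate, Theorem \ref{thm:key}, and introduce the functional. Section \ref{s:normal} provides the good scales, and Section \ref{s:inverse} the inverse theorem. Theorem \ref{thm:key} is proved in Section \ref{s:proof}. The results above are deduced from it in Section \ref{s:rest}.

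\subsection{Summary of notation}\mbox{}

\medskip
\begin{tabular}{ll}
\hline
$b$, $\cR$ & Common absolute value and digit group of the bases.\\
$\|w\|_\kappa$ & Concentration of a weight on cosets (Section \ref{ss:weights}).\\
$G_n$ & Arrays of digits with $k$ rows and $n$ columns.\\
$\theta$, $R$, $\Theta$ & Slope, rotation of slopes, set of slopes (Section \ref{ss:symb}).\\
$N_n(\theta)$ & The line of slope $\theta$ at resolution $b^{-n}$.\\
$\cE(F)$, $\cM_n(\theta)$, $\tau$ & The functional, its maximum, its growth rate (Section \ref{ss:func}).\\
$F^-$, $F^+$, $\ell$ & The two parts of $F$ and the map linking them.\\
\hline
\end{tabular}

\section{Notation and preliminaries}\label{s:prelim}

\subsection{General notation and conventions}

For a finite set, $|\cdot|$ denotes cardinality. All finite groups below are vector spaces over $\F_p$. A \emph{weight} is a non-negative function $w$ on such a group, and $w(E)=\sum_{x\in E}w(x)$. Convolutions, and the norms $\|\cdot\|_{\ell^r}$, are taken with respect to counting measure. When $n\to\infty$ along a sequence, $X\lessapprox Y$ means $X\le e^{o(n)}Y$, and $X\approx Y$ means $X\lessapprox Y\lessapprox X$.

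\subsection{Weights and subgroups}\label{ss:weights}

For a weight $w$ on $H$ and $\kappa\in[0,1]$, let
$$\|w\|_\kappa=\max_{W\le H,\ x\in H}|W|^{-\kappa}\,w(x+W).$$

\begin{lemma}\label{lem:flag}
Let $w_j$ be a weight on $H_j$ and let $\kappa_j\in[0,1]$, for $1\le j\le k$. Let $L\le H_1\times\dots\times H_k$, let $L_j$ be its projection to the first $j$ factors, and put $L_0=\{0\}$. Then for all $x$,
$$(w_1\otimes\dots\otimes w_k)(x+L)\le\prod_{j=1}^k\|w_j\|_{\kappa_j}\Big(\frac{|L_j|}{|L_{j-1}|}\Big)^{\kappa_j}.$$
In particular, $\|w_1\otimes w_2\|_\kappa\le\|w_1\|_\kappa\|w_2\|_\kappa$.
\end{lemma}

\begin{proof}
The first $k-1$ coordinates of a point of $x+L$ range over a coset of $L_{k-1}$. When they are fixed, the last coordinate ranges over a coset of a subgroup of order $|L_k|/|L_{k-1}|$. Sum over the last coordinate and use induction.
\end{proof}

If $A$ is $T_P$-invariant, then $A_{m+n}\subset A_m\times A_n$. Hence $\|1_{A_n}\|_\kappa$ is submultiplicative, and the limit in Definition \ref{def:Delta} exists and is non-negative. It does not change when $P$ is replaced by a power, because grouping digits is an additive isomorphism $\cR_P^m\to\cR_{P^m}$. Also $\Delta_0(A)=\dH A$, since the Hausdorff and box dimensions of a subshift agree \cite{F67}.

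Suppose that $A$ is well spread, of dimension $a$. As $1\le|W|\le|P|^n$ in Definition \ref{def:Delta}, we have
\begin{equation}\label{eq:spread}
\Delta_\kappa(A)\le\max\{0,a-\kappa\}.
\end{equation}
We will combine this with the following observation. Given $a_1,\dots,a_k\in[0,1]$, there are $\kappa_i\in[0,1]$ with sum $k-1$ such that
\begin{equation}\label{eq:kappa}
\sum_i\max\{0,a_i-\kappa_i\}=\max\Big\{0,\sum_ia_i-(k-1)\Big\}.
\end{equation}
Indeed, take all $\kappa_i\ge a_i$ if $\sum a_i\le k-1$, and all $\kappa_i\le a_i$ otherwise.

Finally, let $D\subset\F_p$ have $p^a$ elements. A point in a coset of $W\le\F_p^m$ is determined by a suitable set of $\dim W$ coordinates, so the coset contains at most $|D|^{\dim W}=|W|^a$ points of $D^m$. This justifies the example following Definition \ref{def:Delta}.

\section{Slices and a submultiplicative cocycle}\label{s:cocycle}

\subsection{Symbolic setting}\label{ss:symb}

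Let $k\ge2$, and let $P_1,\dots,P_k$ be non-constant polynomials of the same degree. Put $b=|P_i|$ and $\cR=\cR_{P_i}$, so that $|\cR|=b$. Let $\T_n=\{\xi\in K:|\xi|<b^{-n}\}$. For $x\in\cR^n$ write $[x]_i=\sum_{j=1}^nx_jP_i^{-j}$. The map $x\mapsto[x]_i$ induces an additive isomorphism $\cR^n\to\T/\T_n$.

Let $G_n=(\cR^n)^k$. The components $g^1,\dots,g^k$ of $g\in G_n$ are its \emph{rows}. Concatenating rows identifies $G_{m+n}$ with $G_m\times G_n$. A \emph{slope} is a vector $\theta\in K^k$ with $|\theta_i|=1$ for all $i$. Define
$$N_n(\theta)=\big\{g\in G_n:\ \theta_1[g^1]_1\equiv\dots\equiv\theta_k[g^k]_k \pmod{\T_n}\big\}.$$
This is a subgroup of order $b^n$, and each of its elements is determined by any one row. It is unchanged if each $\theta_i$ is moved by at most $b^{-n}$. The rotation of slopes is
$$R\theta=(\theta_iP_1/P_i)_{i=1}^k.$$

\begin{lemma}\label{lem:concat}
Let $g\in G_m$ and $h\in G_n$. If $(g,h)\in N_{m+n}(\theta)$, then $g\in N_m(\theta)$. Moreover, $(0,h)\in N_{m+n}(\theta)$ if and only if $h\in N_n(R^m\theta)$.
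\end{lemma}

\begin{proof}
Both claims follow from the identity $\theta_i[g^ih^i]_i=\theta_i[g^i]_i+P_1^{-m}(R^m\theta)_i[h^i]_i$.
\end{proof}

From now until the end of Section \ref{s:proof} we are in one of two situations. Each comes with an $R$-invariant set of slopes $\Theta$.
\begin{itemize}
\item[(I)] We have $k=2$ and an element $u$ with $|u|=1$. Either $P_1/P_2$ is not a root of unity, or $u\notin\F(t)$. The set $\Theta$ is the closure of $\{R^s(1,u):s\in\Z\}$.
\item[(II)] We have $P_i=P-c_i$ for a non-constant polynomial $P$ and distinct $c_1,\dots,c_k\in\F_p$. The set $\Theta$ is $\{R^s\mathbf 1:s\in\Z\}$, where $\mathbf 1=(1,\dots,1)$.
\end{itemize}
We fix weights $w_1,\dots,w_k$ on $\cR$, each with maximum $1$. For $g\in G_n$ put $w(g)=\prod_{i,j}w_i(g^i_j)$.

\begin{theorem}\label{thm:key}
Let $\kappa_1,\dots,\kappa_k\in[0,1]$ have sum $k-1$. In both situations,
$$\limsup_{n\to\infty}\ \max_{\theta\in\Theta,\ g\in G_n}w\big(g+N_n(\theta)\big)^{1/n}\le\prod_{i=1}^k\|w_i\|_{\kappa_i}.$$
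\end{theorem}

\subsection{A functional on subgroups}\label{ss:func}

Fix $r\ge2$ and $\lambda>0$. For a subgroup $F\le G_n$ and a slope $\theta$, define
$$\cE(F)=|F|^{-\lambda}\sum_{C\in G_n/F}w(C)^r,\qquad \cM_n(\theta)=\max_{F\le N_n(\theta)}\cE(F).$$
Taking $F=\{0\}$ for the lower bound, we see that
\begin{equation}\label{eq:trivial}
1\le\cM_n(\theta)\le b^{krn}.
\end{equation}

Let $F\le G_m\times G_n$. Let $F^-$ be its projection to $G_m$, let $F^+=\{h:(0,h)\in F\}$, and put $H=G_n/F^+$. Then $|F|=|F^-||F^+|$, and there is a homomorphism $\ell:F^-\to H$ such that
$$F=\{(g,h):g\in F^-,\ h+F^+=\ell(g)\}.$$
Let $\phi$ be the weight on $H$ which gives each coset its $w$-weight. For each coset $C=g_C+F^-$ with $w(C)>0$, consider the probability measure $g\mapsto w(g_C+g)/w(C)$ on $F^-$, and let $\sigma_C$ be its image under $-\ell$.

\begin{lemma}\label{lem:split}
With this notation,
\begin{equation}\label{eq:split}
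\cE(F)=|F|^{-\lambda}\sum_{C}w(C)^r\,\|\phi*\sigma_C\|_{\ell^r}^r\le\cE(F^-)\,\cE(F^+).
\end{equation}
Consequently,
\begin{equation}\label{eq:sub}
\cM_{m+n}(\theta)\le\cM_m(\theta)\,\cM_n(R^m\theta).
\end{equation}
\end{lemma}

\begin{proof}
The cosets of $F$ are the sets $\{(g_C+g,h):g\in F^-,\ h+F^+=y+\ell(g)\}$, indexed by $C\in G_m/F^-$ and $y\in H$. The weight of this coset is
$$\sum_{g\in F^-}w(g_C+g)\,\phi(y+\ell(g))=w(C)\,(\phi*\sigma_C)(y).$$
This gives the equality in \eqref{eq:split}, and Young's inequality gives the rest. If $F\le N_{m+n}(\theta)$, then $F^-\le N_m(\theta)$ and $F^+\le N_n(R^m\theta)$ by Lemma \ref{lem:concat}. This proves \eqref{eq:sub}.
\end{proof}

\subsection{Extremal subgroups}

By \eqref{eq:trivial} and \eqref{eq:sub}, the limit
$$\tau=\tau(\lambda)=\lim_{n\to\infty}\frac1n\log_b\max_{\theta\in\Theta}\cM_n(\theta)$$
exists and lies in $[0,kr]$. For fixed $r$ it is a limit of maxima of affine functions of $\lambda$. It is therefore convex, and differentiable outside a countable set. \emph{We assume from now on that $\lambda$ is a point of differentiability}, and we put $\alpha=-\tau'(\lambda)$.

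Consider a sequence of subgroups $F\le N_n(\theta)$, where $n\to\infty$ and $\theta\in\Theta$ may vary with $n$. By the definition of $\tau$,
\begin{equation}\label{eq:upper}
\cE(F)\lessapprox b^{n\tau}.
\end{equation}
We call the sequence \emph{extremal} if $\cE(F)\approx b^{n\tau}$.

\begin{lemma}\label{lem:size}
Every extremal sequence satisfies $|F|\approx b^{\alpha n}$.
\end{lemma}

\begin{proof}
Let $\alpha'$ be a limit point of $\frac1n\log_b|F|$. Evaluating the functional with parameter $\lambda'$ on the same subgroups gives $\tau(\lambda')\ge\tau(\lambda)-(\lambda'-\lambda)\alpha'$ for all $\lambda'>0$. Differentiability at $\lambda$ forces $\alpha'=\alpha$.
\end{proof}

\section{Construction of extremal subgroups at normal scales}\label{s:normal}

We regard an element of $G_{kn}$ as a sequence of $k$ \emph{blocks}, each belonging to $G_n$.

\begin{definition}\label{def:normal}
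The scale $n$ is \emph{normal} for $\theta$ if the following holds for every non-empty $J\subset\{1,\dots,k\}$. There are at most $b^2$ elements of $N_{kn}(\theta)$ whose first $k-|J|$ blocks vanish and whose last block vanishes in all the rows indexed by $J$.
\end{definition}

When $|J|=1$, Lemma \ref{lem:concat} shows that the only such element is $0$. The aim of this section is the following result.

\begin{proposition}\label{prop:normal}
There is a sequence of triples $(n,\theta,F)$, with $n\to\infty$ and $\theta\in\Theta$, such that $n$ is normal for $\theta$, $F\le N_{kn}(\theta)$, and $\cE(F)\approx b^{kn\tau}$.
\end{proposition}

\subsection{Two arbitrary bases}

In this subsection we are in situation (I). Put $z=P_1/P_2$, so that $R(1,\vartheta)=(1,z\vartheta)$.

\begin{lemma}\label{lem:irr}
If $|\vartheta|=1$ and $\vartheta\notin\F(t)$, then infinitely many scales are normal for $(1,\vartheta)$.
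\end{lemma}

\begin{proof}
Only $J=\{1,2\}$ has to be considered. For $g\in G_n$ write $[g^1]_1=f/P_1^n$ and $[g^2]_2=h/P_2^n$. Then $n$ is normal exactly when the set
$$Z_n=\{(f,h)\in\F[t]^2:\ |f|,|h|<b^n,\ |f-\vartheta z^nh|<b^{-n}\}$$
has at most $b^2$ elements. Suppose that $|Z_n|>b^2$ for all $n\ge n_0$.

A non-zero element of $Z_n$ has $h\ne0$. For two elements of $Z_n$, the polynomial
$$fh'-f'h=(f-\vartheta z^nh)h'-(f'-\vartheta z^nh')h$$
has absolute value less than $1$, so it vanishes. Hence $Z_n$ consists of polynomial multiples of one coprime pair $(f_n,h_n)$. Only $b^2$ polynomials have absolute value less than $b^2$, so one of the multipliers has absolute value at least $b^2$. Therefore
$$|f_n|,|h_n|<b^{n-2}\qquad\text{and}\qquad|f_n-\vartheta z^nh_n|<b^{-n-2}.$$
Since $P_1f_n-\vartheta z^{n+1}P_2h_n=P_1(f_n-\vartheta z^nh_n)$, we get $(P_1f_n,P_2h_n)\in Z_{n+1}$. It follows that $\rho=z^{-n}f_n/h_n$ does not depend on $n\ge n_0$. But $|\rho-\vartheta|<b^{-n}$ for all these $n$. Thus $\vartheta=\rho\in\F(t)$, a contradiction.
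\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normal} in situation {\rm (I)}]
If the proposition fails, there are $\epsilon>0$ and $n_0$ such that
\begin{equation}\label{eq:deficit}
\cM_{2n}(\theta)\le b^{2n(\tau-\epsilon)}\quad\text{whenever $n\ge n_0$ is normal for $\theta\in\Theta$.}
\end{equation}
Let $Y_m$ be the set of $\theta\in\Theta$ which have no normal scale in $[n_0,m]$. These sets are closed, because $N_{2n}(\theta)$ is locally constant in $\theta$. They decrease with $m$. By Lemma \ref{lem:irr}, their intersection lies in the countable set $\{1\}\times\F(t)$.

Let $\eta>0$. We claim that there is an $m$ such that, for all large $N$ and all $\theta\in\Theta$,
\begin{equation}\label{eq:visits}
|\{0\le s<N:R^s\theta\in Y_m\}|\le\eta N.
\end{equation}
If not, choose for each $m$ an orbit segment of length at least $m$ which violates \eqref{eq:visits}. Let $\nu$ be a weak-* limit point of the uniform measures on these segments. Then $\nu$ is $R$-invariant and $\nu(Y_m)\ge\eta$ for all $m$. So $\nu$ has an atom at some $(1,\vartheta)$ with $\vartheta\in\F(t)$. An atom is a periodic point, and so $z$ is a root of unity. Then $\Theta$ is finite and $u\in z^{\Z}\vartheta\subset\F(t)$. This is excluded in (I), and the claim follows.

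We now use a covering argument in the style of \cite{KW}. Starting at $s=0$, divide $[0,N)$ into intervals as follows. If $s+2m\le N$ and $R^s\theta\notin Y_m$, take an interval of length $2n$, where $n\in[n_0,m]$ is normal for $R^s\theta$. Otherwise take an interval of length one. By \eqref{eq:visits}, the number $S$ of intervals of length one is at most $\eta N+2m$. From \eqref{eq:trivial}, \eqref{eq:sub} and \eqref{eq:deficit} we obtain
$$\log_b\cM_N(\theta)\le(\tau-\epsilon)(N-S)+2rS\le(\tau-\epsilon)N+(2r+\epsilon)(\eta N+2m).$$
Hence $\tau\le\tau-\epsilon+(2r+\epsilon)\eta$, which is false for small $\eta$.
\end{proof}

\subsection{Translates of one base}

\begin{proof}[Proof of Proposition \ref{prop:normal} in situation {\rm (II)}]
We take $\theta=\mathbf 1$ and let $n$ run over the powers of $p$. Put $T=P^n$, so that $P_i^n=T-c_i$. Note that $k\le p$.

We first check normality. The rows of an element of $N_{kn}(\mathbf 1)$ are the expansions of a single $\xi\in\T/\T_{kn}$. Write $\xi=\sum_{a=1}^kX_aT^{-a}$ with $X_a\in\cR_T$. Since
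$$T^{-a}=\sum_{e\ge a}\binom{e-1}{a-1}(-c_i)^{e-a}(T-c_i)^{-e},$$
the last block vanishes in row $i$ if and only if
\begin{equation}\label{eq:vander}
\sum_{a=1}^k\binom{k-1}{a-1}(-c_i)^{k-a}X_a=0.
\end{equation}
If the first $k-|J|$ blocks vanish, then $X_a=0$ for $a\le k-|J|$. The left side of \eqref{eq:vander} is then a polynomial in $c_i$ of degree less than $|J|$. If it vanishes for all $i\in J$, then all its coefficients vanish. The binomial coefficients are non-zero modulo $p$, so $\xi=0$. Thus $n$ is normal for $\mathbf 1$.

Next, $|(P_1/P_i)^n-1|\le b^{-n}$, so $N_n(R^{an}\mathbf 1)=N_n(\mathbf 1)$ for all $a\in\Z$. Cut an interval $[s,s+N)$ at the multiples of $n$. By \eqref{eq:trivial} and \eqref{eq:sub},
$$\cM_N(R^s\mathbf 1)\le b^{2krn}\cM_n(\mathbf 1)^{N/n}.$$
Letting $N\to\infty$ gives $\cM_n(\mathbf 1)\ge b^{n\tau}$ for every power $n$ of $p$. We apply this to $pn$ and use \eqref{eq:sub} and \eqref{eq:upper}:
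$$b^{pn\tau}\le\cM_{pn}(\mathbf 1)\lessapprox\cM_{kn}(\mathbf 1)\,b^{(p-k)n\tau}.$$
So a subgroup attaining $\cM_{kn}(\mathbf 1)$ has the required property.
\end{proof}

\section{An additive combinatorial result}\label{s:inverse}

We need to know when Young's inequality in \eqref{eq:split} is nearly an equality.

\begin{proposition}\label{prop:inverse}
Let $n\to\infty$ along a sequence and put $M=b^{kn}$. For each $n$ let $H$ be a vector space over $\F_p$ with $|H|\le M$, let $\phi$ be a non-zero weight on $H$, and let $\sigma$ be a probability measure on $H$. Suppose that $\|\phi*\sigma\|_{\ell^r}\gtrapprox\|\phi\|_{\ell^r}$. Then there are subgroups $V\le H$ and points $x,y\in H$ such that
$$\sigma(x+V)\gtrapprox1\qquad\text{and}\qquad\phi(y+V)\gtrapprox|V|\,M^{-1/r}\|\phi\|_{\ell^r}.$$
\end{proposition}

The proof uses two known theorems. The first is the asymmetric Balog--Szemer\'edi--Gowers theorem of Tao and Vu \cite[Section 2.6]{TV}.

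\begin{theorem}\label{thm:bsg}
For every $\eta>0$ there is $\delta>0$ such that the following holds for all large $M$. Let $E,S$ be non-empty subsets of an abelian group, with $|E|,|S|\le M$ and $\|1_E*1_S\|_{\ell^2}^2\ge M^{-\delta}|E||S|^2$. Then there are non-empty finite sets $Z,X$ and a point $x$ such that
\begin{gather*}
|Z+Z|\le M^\eta|Z|,\qquad |X||Z|\le M^\eta|E|,\\
|E\cap(X+Z)|\ge M^{-\eta}|E|,\qquad|S\cap(x+Z)|\ge M^{-\eta}|S|.
\end{gather*}
\end{theorem}

The second is the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao; see \cite{GGMT1} for $p=2$ and \cite[Theorem 1.1]{GGMT2} in general.

\begin{theorem}\label{thm:pfr}
There is a constant $C_p$ with the following property. If $Z$ is a non-empty finite subset of a vector space over $\F_p$ and $|Z+Z|\le D|Z|$, then $Z$ is covered by at most $(2D)^{C_p}$ cosets of a subgroup $V$ with $|V|\le|Z|$.
\end{theorem}

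\begin{proof}[Proof of Proposition \ref{prop:inverse}]
Discard the values of $\phi$ below $M^{-2}\max\phi$ and the values of $\sigma$ below $M^{-2}$. This changes $\|\phi*\sigma\|_{\ell^r}$ by at most $2M^{-1}\|\phi\|_{\ell^r}$. The remaining values fall into $O(n)$ dyadic ranges. By the triangle inequality there are non-empty sets $E,S$ and numbers $a,s>0$ such that $\phi\ge a1_E$, $\sigma\ge s1_S$ and
$$\|\phi\|_{\ell^r}\lessapprox as\,\|1_E*1_S\|_{\ell^r}\le a|E|^{1/r}\cdot s|S|.$$
Now $a|E|^{1/r}\le\|\phi\|_{\ell^r}$ and $s|S|\le1$. It follows that
\begin{equation}\label{eq:levels}
s|S|\approx1,\qquad a|E|^{1/r}\approx\|\phi\|_{\ell^r},\qquad\|1_E*1_S\|_{\ell^r}^r\approx|E||S|^r.
\end{equation}
Since $1_E*1_S\le|S|$ and $r\ge2$, the last relation gives $\|1_E*1_S\|_{\ell^2}^2\gtrapprox|E||S|^2$.

Apply Theorem \ref{thm:bsg}, with $\eta$ tending to zero slowly enough. We get $Z$ with $|Z+Z|\lessapprox|Z|$. One translate of $Z$ contains $\gtrapprox|S|$ points of $S$. By the pigeonhole principle, another contains $\gtrapprox|E|/|X|\gtrapprox|Z|$ points of $E$. By Theorem \ref{thm:pfr}, $Z$ is covered by $e^{o(n)}$ cosets of a subgroup $V$ with $|V|\le|Z|$. Hence there are $x,y$ with
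$$|S\cap(x+V)|\gtrapprox|S|\qquad\text{and}\qquad|E\cap(y+V)|\gtrapprox|V|.$$
The proposition follows from \eqref{eq:levels} and $|E|\le M$.
\end{proof}

\section{Proof of Theorem \ref{thm:key}}\label{s:proof}

Put $\Lambda=\prod_i\|w_i\|_{\kappa_i}$, and let $(n,\theta,F)$ be the sequence given by Proposition \ref{prop:normal}. For $1\le j\le k$, let $F_j$ be the subgroup of elements of $F$ whose first $k-j$ blocks vanish. By Lemma \ref{lem:concat} we may regard it as a subgroup of $N_{jn}(R^{(k-j)n}\theta)$. If we cut $F$ between two blocks, then \eqref{eq:split} and \eqref{eq:upper} show that both parts are extremal. So Lemma \ref{lem:size} gives
\begin{equation}\label{eq:Fj}
|F_j|\approx b^{j\alpha n}\qquad(1\le j\le k).
\end{equation}

We now cut $F$ before its last block, and use the notation $F^-,F^+,H,\ell,\phi,\sigma_C$ of Section \ref{ss:func}. Thus $F^+=F_1$, and
$$\cE(F^-)\approx b^{(k-1)n\tau},\qquad\|\phi\|_{\ell^r}^r\ge\cE(F^+)\approx b^{n\tau}.$$

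\begin{lemma}\label{lem:V}
There are subgroups $V\le H$ and points $y\in H$ such that
\begin{equation}\label{eq:rich}
\phi(y+V)\gtrapprox|V|\,b^{n(\tau-k)/r}
\end{equation}
and such that the index $I$ of $F'=\ell^{-1}(V)$ in $F^-$ satisfies $I\lessapprox b^{k^2n/\lambda}$.
\end{lemma}

\begin{proof}
Put $\beta_C=\|\phi*\sigma_C\|_{\ell^r}^r/\|\phi\|_{\ell^r}^r\in[0,1]$. By \eqref{eq:split}, the mean of $\beta_C$ with respect to the weights $w(C)^r$ is
$$\beta=\frac{\cE(F)}{\cE(F^-)\cE(F^+)}\approx1.$$
So the cosets with $\beta_C\ge\beta/2$ carry at least a proportion $\beta/2$ of $\sum_Cw(C)^r$. There are at most $b^{k^2n}$ cosets in all. Hence some $C$ satisfies $\beta_C\gtrapprox1$ and
\begin{equation}\label{eq:C}
|F^-|^{-\lambda}w(C)^r\gtrapprox b^{-k^2n}\,b^{(k-1)n\tau}.
\end{equation}

Apply Proposition \ref{prop:inverse} to $\phi$ and $\sigma_C$. This gives $V$, $x$ and $y$ such that \eqref{eq:rich} holds and $\sigma_C(x+V)\gtrapprox1$. The set $\{g\in F^-:-\ell(g)\in x+V\}$ is a coset of $F'$. By the definition of $\sigma_C$, some coset of $F'$ therefore has weight $\gtrapprox w(C)$. Since $F'\le N_{(k-1)n}(\theta)$, we can use \eqref{eq:upper} and then \eqref{eq:C}:
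$$b^{(k-1)n\tau}\gtrapprox\cE(F')\gtrapprox|F'|^{-\lambda}w(C)^r\gtrapprox I^\lambda\,b^{-k^2n}\,b^{(k-1)n\tau}.$$
This is the required bound on $I$.
\end{proof}

Let $L\le G_n$ be the preimage of $V$. Then $|L|=|V||F^+|\approx|V|\,b^{\alpha n}$, and $\phi(y+V)$ is the $w$-weight of a coset of $L$. The next lemma is the only place where normality is used.

\begin{lemma}\label{lem:L}
Uniformly in $g\in G_n$, we have $w(g+L)\lessapprox\Lambda^n\,|V|\,b^{k^2n/\lambda}$.
\end{lemma}

\begin{proof}
Definition \ref{def:normal} is symmetric in the rows, so in this proof we may order them so that $\kappa_1\le\dots\le\kappa_k$. Let $L_j$ be the projection of $L$ to the first $j$ rows.

The subgroup $\widetilde F=\{(g,h)\in F:g\in F'\}$ has index $I$ in $F$, and the last block of each of its elements lies in $L$. Taking the first $j$ rows of the last block defines a homomorphism $\widetilde F\cap F_j\to L_j$. By normality, its kernel has at most $b^2$ elements. So by \eqref{eq:Fj} and Lemma \ref{lem:V},
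\begin{equation}\label{eq:Lj}
|L_j|\ge\frac{|F_j|}{b^2I}\gtrapprox b^{(j\alpha-k^2/\lambda)n}.
\end{equation}

Put $\kappa_{k+1}=1$ and $d_j=\kappa_{j+1}-\kappa_j\ge0$. Then
$$\sum_{j=1}^kd_j\le1\qquad\text{and}\qquad\sum_{j=1}^kjd_j=\sum_{j=1}^k(1-\kappa_j)=1.$$
We apply Lemma \ref{lem:flag} to the weights $w_j^{\otimes n}$ on the rows, which satisfy $\|w_j^{\otimes n}\|_{\kappa_j}\le\|w_j\|_{\kappa_j}^n$. Together with \eqref{eq:Lj}, this gives
$$w(g+L)\le\Lambda^n\prod_{j=1}^k\Big(\frac{|L_j|}{|L_{j-1}|}\Big)^{\kappa_j}=\Lambda^n|L|\prod_{j=1}^k|L_j|^{-d_j}\lessapprox\Lambda^n|L|\,b^{-\alpha n}\,b^{k^2n/\lambda}.$$
As $|L|\,b^{-\alpha n}\approx|V|$, the lemma follows.
\end{proof}

Comparing \eqref{eq:rich} with Lemma \ref{lem:L}, we find that
$$b^{(\tau-k)/r}\le\Lambda\,b^{k^2/\lambda}.$$
On the other hand, for every $n$, every $\theta\in\Theta$ and every $g\in G_n$,
$$w\big(g+N_n(\theta)\big)^r\le b^{\lambda n}\cE(N_n(\theta))\le b^{\lambda n}\cM_n(\theta).$$
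Hence the upper limit in Theorem \ref{thm:key} is at most
$$b^{(\tau+\lambda)/r}\le\Lambda\,b^{k^2/\lambda+(k+\lambda)/r}.$$
For each $r$, choose a point of differentiability $\lambda\in[\sqrt r,2\sqrt r]$. Letting $r\to\infty$ completes the proof. \qed

\section{Polynomials with restricted coefficients and proofs of the remaining statements}\label{s:rest}

\subsection{Polynomials with restricted coefficients}

In this subsection $\F=\F_p$, and $c_1,\dots,c_k\in\F_p$ are distinct, with $k\ge2$. Write $f(t+c_i)=\sum_jf_{i,j}t^j$. Theorem \ref{thm:poly} is the case $w_i=1_{D_i}$ of the following statement.

\begin{proposition}\label{prop:weighted}
Let $w_1,\dots,w_k$ be weights on $\F_p$, each with maximum $1$. Then
$$\sum_{\deg f<n}\ \prod_{i=1}^k\prod_{j=0}^{n-1}w_i(f_{i,j})\le p^{o(n)}\max\Big\{1,\ p^{1-k}\prod_{i=1}^kw_i(\F_p)\Big\}^n.$$
\end{proposition}

\begin{proof}
We use situation (II) with $P_i=t-c_i$. To $f$ we attach the array $g$ with rows $g^i=(f_{i,n-1},\dots,f_{i,0})$, so that $[g^i]_i=f/P_i^n$. For $\theta=R^{-n}\mathbf 1$ we have $\theta_i[g^i]_i=f/P_1^n$ for all $i$. Thus $f\mapsto g$ is a bijection onto $N_n(\theta)$, and the sum equals $w(N_n(\theta))$.

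Write $w_i(\F_p)=p^{a_i}$, with $a_i\in[0,1]$. The group $\F_p$ has only two subgroups, so $\|w_i\|_\kappa=p^{\max\{0,a_i-\kappa\}}$. Now apply Theorem \ref{thm:key} with the exponents from \eqref{eq:kappa}.
\end{proof}

Let ${\rm wt}(f)$ be the number of non-zero coefficients of $f$.

\begin{corollary}\label{cor:enum}
For all $y_1,\dots,y_k\in(0,1]$,
$$\lim_{n\to\infty}\Big(\sum_{\deg f<n}\ \prod_{i=1}^ky_i^{{\rm wt}(f(t+c_i))}\Big)^{1/n}=\max\Big\{1,\ p^{1-k}\prod_{i=1}^k\big(1+(p-1)y_i\big)\Big\}.$$
\end{corollary}

\begin{proof}
The upper bound is Proposition \ref{prop:weighted} with $w_i=y_i+(1-y_i)1_{\{0\}}$. The term $f=0$ shows that the sum is at least $1$. Each $w_i$ has non-negative Fourier transform, and hence so does $w$. By Poisson summation, the subgroup $N=N_n(R^{-n}\mathbf 1)$ satisfies
$$w(N)=\frac{|N|}{|G_n|}\sum_{\chi\in N^\perp}\widehat w(\chi)\ge p^{(1-k)n}\,w(G_n).$$
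This is the remaining lower bound.
\end{proof}

\subsection{Proofs of the remaining statements}

We first pass from weights to invariant sets.

\begin{proposition}\label{prop:sets}
Let $\theta=(1,u)$ in situation {\rm (I)}, and let $\theta=\mathbf 1$ in situation {\rm (II)}. Let $A^{i}$ be $T_{P_i}$-invariant, let $v_i\in K$, and let $\kappa_1,\dots,\kappa_k\in[0,1]$ have sum $k-1$. Then the set $X=\bigcap_i(\theta_iA^{i}+v_i)$ satisfies
$$\dB X\le\sum_i\Delta_{\kappa_i}(A^{i}).$$
\end{proposition}

\begin{proof}
Let $w_i$ be the indicator function of $A^i_1\subset\cR$. For $\xi\in X$, let $g(\xi)\in G_n$ be the array whose $i$-th row consists of the first $n$ digits of $\theta_i^{-1}(\xi-v_i)$ in base $P_i$. By invariance, $w(g(\xi))=1$. For $\xi,\xi'\in X$ and every $i$,
$$\theta_i[g(\xi)^i-g(\xi')^i]_i\equiv\xi-\xi'\pmod{\T_n}.$$
So all the arrays $g(\xi)$ lie in a single coset of $N_n(\theta)$, and $g(\xi)=g(\xi')$ implies $|\xi-\xi'|<b^{-n}$. Hence the number of balls of radius $b^{-n}$ needed to cover $X$ is at most the weight of this coset. By Theorem \ref{thm:key}, $\dB X\le\sum_i\log_b\|1_{A^i_1}\|_{\kappa_i}$.

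If $m$ is a power of $p$, both situations are preserved when each $P_i$ is replaced by $P_i^m$. The same argument therefore gives
$$\dB X\le\sum_i\frac1m\log_b\|1_{A^{i}_m}\|_{\kappa_i}.$$
Now let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose first that $|u|=1$. Put $P_1=Q^{\deg P}$ and $P_2=P^{\deg Q}$. If $P\nsim Q$, then $P_1/P_2$ is not a root of unity. So under either hypothesis we are in situation (I), and Proposition \ref{prop:sets} applies with $A^1=B$ and $A^2=A$.

Next suppose that $|u|>1$, and write $u=t^eu_0$ with $e\ge1$ and $|u_0|=1$. Note that $u_0\in\F(t)$ only if $u\in\F(t)$. The set $A'=T_{t^e}A$ is $T_P$-invariant, and $uA+v$ is covered by finitely many translates of $u_0A'$. By the first case, it suffices to show that $\Delta_\kappa(A')\le\Delta_\kappa(A)$. On digits, $T_{t^e}$ induces a surjective homomorphism $\cR_P^{n+e}\to\cR_P^n$. Its kernel has order $|P|^e$, and it maps $A_{n+e}$ onto $A'_n$. Pulling back cosets, we get
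$$\|1_{A'_n}\|_\kappa\le|P|^e\|1_{A_{n+e}}\|_\kappa,$$
which gives the required inequality.

Finally, if $|u|<1$, we apply the similarity $x\mapsto u^{-1}(x-v)$ and exchange the roles of $A$ and $B$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:main} and \ref{thm:many}]
The first assertion of Theorem \ref{thm:many} is Proposition \ref{prop:sets} in situation (II), with $P=t$. The second assertion follows from the first by \eqref{eq:spread} and \eqref{eq:kappa}. Theorem \ref{thm:main} follows from Theorem \ref{thm:general} in the same way.
\end{proof}

\end{document}
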